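\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\swapnumbers
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\def\Nom#1{\mathcal{N}_{#1}}
\def\Ns#1{\mathcal{N}^{#1}}
\def\cA{\mathcal{A}}
\def\BM{\mathcal{B}}
\def\Sinv#1{{#1}^{(-)}}
\def\SinvT#1{{#1}^{(-)T}}
\def\schur{\circ}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}

\begin{document}
\title{Line Sums and Invertible Jones Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Four-weight spin models, or equivalently invertible Jones pairs,
generalize the symmetric spin models from which Jones obtained link
invariants.  Extending a construction of Nomura, Yamada attached to a
pair $(A,B)$ of order $n$, with $A$ symmetric, a matrix $V$ of order
$4n$ that is a spin model precisely when $(A,B)$ is an invertible Jones
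pair.  Chan and Godsil later proved this by building a Bose-Mesner
algebra around $V$.

We give a short proof from the definitions, in which both conditions
turn out to say that every line of the same two four-dimensional arrays
sums to one.  The Bose-Mesner algebra is then recovered as a
consequence.
\end{abstract}

\maketitle

\section{Introduction}
\label{section_Introduction}

A spin model is a symmetric matrix satisfying two systems of equations,
the type-II condition and the star-triangle relation.  Jones
\cite{Jones} showed that each solution yields a link invariant.  Bannai
and Bannai \cite{BB} obtained invariants from a wider class, the
four-weight spin models, and Chan, Godsil and Munemasa \cite{CGM}
identified these with the invertible Jones pairs.

The wider class can be embedded in the narrower one.  Nomura
\cite{Nomura} passed from a pair of symmetric matrices of order $n$ to a
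spin model of order $4n$ by taking copies of them and changing some
signs.  Yamada \cite{Yamada} showed that only one of the two matrices
need be symmetric, and by a result of Jaeger \cite{Jaeger} this can
always be arranged by a gauge transformation.

In \cite{CG}, Chan and Godsil gave a second proof of Yamada's theorem,
which is the main result of their paper (see also \cite{Chan}).  They
write down a space of block matrices, verify that it is a Bose-Mesner
algebra containing Yamada's matrix $V$, and then test its members against
eight families of eigenvectors.  These steps depend on the theory of
Nomura algebras of pairs of matrices.

Our proof uses no algebras and quotes no earlier result.  If we divide
one side of the star-triangle relation by the other, then the summand is
unchanged by a cyclic shift of its four indices.  Because of this, a
single evaluation of the summand deals with all the blocks of $V$.  The
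only other tool is the fact that if a type-II matrix has constant row
sums, then its Schur inverse has constant column sums.
Section~\ref{section_JP} gives the definitions, and the proof occupies
Sections~\ref{section_Lines} and~\ref{section_V}.  In
Section~\ref{section_B}, on which the proof does not depend, we deduce
the structure of the algebra of Chan and Godsil.

\section{Jones Pairs and Spin Models}
\label{section_JP}

Our matrices are complex, and our notation is that of \cite{CG}.  We
write $\schur$ for the entrywise (Schur) product, $J$ for the all-ones
matrix and $\one$ for the all-ones vector.  A matrix $W$ with no zero
entry is \textsl{Schur invertible}, and $\Sinv{W}$ is the matrix of
reciprocals of its entries.  If $W$ has order $m$ and $W\SinvT{W}=mI$,
that is, if
\[
\sum_h \frac{W_{i,h}}{W_{j,h}}=m\,\delta_{i,j}
\quad\text{for all } i,j,
\]
then $W$ is a \textsl{type-II matrix}.  In this case $\SinvT{W}W=mI$ as
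well.  Hence the class of type-II matrices is closed under transposing
and under taking Schur inverses.  It is also closed under multiplying
rows and columns by non-zero scalars.

Let $A$ and $B$ be $n\times n$ matrices, with $A$ invertible and $B$
Schur invertible.  Put $X_A(M)=AM$ and $\Delta_B(M)=B\schur M$.  We call
$(A,B)$ a \textsl{Jones pair} if
$X_A\Delta_BX_A=\Delta_BX_A\Delta_B$ and the same holds with $B^T$ in
place of $B$.  These operators act on each column of $M$ separately.  So
if $D_l$ is the diagonal matrix formed from column $l$ of $B$, the
relation for $B$ says that $AD_lA=D_lAD_l$ for all $l$, or
\begin{equation}
\label{eqn_JP}
\sum_j A_{i,j}B_{j,l}A_{j,k}=B_{i,l}A_{i,k}B_{k,l}
\quad\text{for all } i,k,l.
\end{equation}
A Jones pair is \textsl{invertible} if, in addition, $A$ is Schur
invertible and $B$ is invertible.  This is automatic when $A$ and $B$
are type-II matrices.

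Let $\lambda^2=m$.  A \textsl{spin model} with \textsl{loop variable}
$\lambda$ is a symmetric type-II matrix $W$ of order $m$ that satisfies
the \textsl{star-triangle relation}
\begin{equation}
\label{eqn_ST}
\sum_s \frac{W_{r,s}W_{s,p}}{W_{q,s}}
=\lambda\,\frac{W_{p,r}}{W_{p,q}W_{q,r}}
\quad\text{for all } p,q,r.
\end{equation}
This is the condition, used as the definition in \cite{CG}, that
$(W,W,\Sinv{W},\Sinv{W};\lambda)$ be a four-weight spin model.

\section{Line Sums of a Type-II Array}
\label{section_Lines}

By an \textsl{array} we mean a complex function on $\{1,\ldots,n\}^4$.
If we fix three of its arguments we get a \textsl{line}, whose
\textsl{direction} is the position of the free argument.  If we fix two
we get a \textsl{slice}, which is an $n\times n$ matrix.  An array is
\textsl{type II} if all its slices are type-II matrices.

\begin{lemma}
\label{lem_Lines}
If the lines in one direction of a type-II array $T$ all sum to $1$,
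then every line of $T$ sums to $1$.
\end{lemma}
{\sl Proof.}
Suppose $M$ is a type-II matrix whose rows sum to $c$.  Then
\[
n\one=\SinvT{M}M\one=c\,\SinvT{M}\one,
\]
so the columns of $\Sinv{M}$ sum to $n/c$.  Let $\alpha$ be the given
direction, let $\gamma$ be any other, and choose a third direction
$\beta$.  Applied to the $(\alpha,\beta)$-slices of $T$, our observation
shows that the lines of $1/T$ in direction $\beta$ sum to $n$.  Applied
to the $(\beta,\gamma)$-slices of $1/T$, it then shows that the lines of
$T$ in direction $\gamma$ sum to $1$.\qed

\medbreak
Given type-II matrices $A$ and $B$ of order $n$, we divide the summand
in~(\ref{eqn_JP}) by the right-hand side to get the array
\[
T_B(i,j,k,l):=
\frac{A_{i,j}\,A_{j,k}\,B_{j,l}}{A_{i,k}\,B_{i,l}\,B_{k,l}}.
\]

\begin{corollary}
\label{cor_Lines}
Two type-II matrices $A$ and $B$ form an invertible Jones pair if and
only if every line of $T_B$ and of $T_{B^T}$ sums to $1$.
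\end{corollary}
{\sl Proof.}
Any two of $i,j,k,l$ occur together in exactly one factor of $T_B$.  So
each slice is one of $A$, $B$, $\Sinv{A}$, $\Sinv{B}$ with its rows and
columns rescaled, and $T_B$ is type II.  Equation~(\ref{eqn_JP}) says
that its lines in the second direction sum to $1$.  Now apply
Lemma~\ref{lem_Lines}, and do the same for $B^T$.\qed

\section{A Symmetric Spin Model of order $4n$}
\label{section_V}

Let $A$ and $B$ be Schur invertible matrices of order $n$, with $A$
symmetric, and let $d^2=n$.  Yamada's matrix is the symmetric matrix
\[
V:=
\begin{pmatrix}
dA & -dA & \Sinv{B} & \Sinv{B} \\
-dA & dA & \Sinv{B} & \Sinv{B} \\
\SinvT{B} & \SinvT{B} & dA & -dA \\
\SinvT{B} & \SinvT{B} & -dA & dA
\end{pmatrix}.
\]
We call its $4n$ indices \textsl{points}.  The first two blocks form the
\textsl{left side} and the last two form the \textsl{right side}.  The
\textsl{label} of a point $p$ is its position within its block, and its
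\textsl{sign} $\eps_p$ is $1$ in the first and third blocks and $-1$ in
the others.  If $p$ and $q$ have labels $i$ and $j$, then
\[
V_{p,q}=
\begin{cases}
\eps_p\eps_q\,dA_{i,j} & \text{if $p$ and $q$ are on the same side},\\
1/B_{i,j} & \text{if $p$ is on the left and $q$ is on the right}.
\end{cases}
\]
Exchanging the sides amounts to transposing $B$.  The \textsl{twin}
$\bar s$ of a point $s$ has the same side and label as $s$, and the
opposite sign.  Thus
\begin{equation}
\label{eqn_Twin}
V_{p,\bar s}=
\begin{cases}
-V_{p,s} & \text{if $p$ and $s$ are on the same side},\\
\phantom{-}V_{p,s} & \text{otherwise}.
\end{cases}
\end{equation}

\begin{lemma}
\label{lem_TypeII}
The matrix $V$ is type II if and only if $A$ and $B$ are.
\end{lemma}
{\sl Proof.}
Consider $\sum_s V_{p,s}/V_{q,s}$.  If $p$ and $q$ are on opposite
sides, the terms for $s$ and $\bar s$ cancel.  If both are on the left,
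with labels $i$ and $j$, the sum is
\[
2\eps_p\eps_q\sum_h\frac{A_{i,h}}{A_{j,h}}
+2\sum_h\frac{B_{j,h}}{B_{i,h}}.
\]
This equals $4n\delta_{p,q}=2(\eps_p\eps_q+1)n\delta_{i,j}$ for both
values of $\eps_p\eps_q$ if and only if both sums over $h$ equal
$n\delta_{i,j}$.  On the right side, $B^T$ takes the place of $B$.\qed

\medbreak
We come to the main theorem, with the hypotheses under which it is
proved in Section~7 of \cite{CG}.

\begin{theorem}[\cite{Yamada}, Theorem~1]
\label{thm_Main}
Let $A$ and $B$ be type-II matrices of order $n$, with $A$ symmetric.
Then $V$ is a spin model with loop variable $2d$ if and only if $(A,B)$
is an invertible Jones pair.
\end{theorem}
{\sl Proof.}
Put
\[
S(p,q,r,s):=
\frac{V_{p,q}\,V_{q,r}\,V_{r,s}\,V_{s,p}}{V_{p,r}\,V_{q,s}}.
\]
By Lemma~\ref{lem_TypeII} and Equation~(\ref{eqn_ST}), the matrix $V$ is
a spin model with loop variable $2d$ if and only if
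$\sum_s S(p,q,r,s)=2d$ for all $p,q,r$.  Since $V$ is symmetric, $S$ is
invariant under cyclic shifts of its arguments.

Suppose $p,q,r$ are on the left and $s$ is on the right, with labels
$i,j,k,l$.  Then the signs cancel, and
\begin{equation}
\label{eqn_Key}
S(p,q,r,s)=
\frac{dA_{i,j}\cdot dA_{j,k}}{dA_{i,k}}\cdot
\frac{B_{j,l}}{B_{k,l}B_{i,l}}
=d\,T_B(i,j,k,l).
\end{equation}
With the sides exchanged we get $d\,T_{B^T}(i,j,k,l)$.  By cyclic
invariance, this evaluates $S$ whenever one of its arguments is alone on
its side.

Now fix any $p,q,r$.  One side holds an odd number of them, counting
repetitions.  On that side $S(p,q,r,\bar s)=-S(p,q,r,s)$
by~(\ref{eqn_Twin}), so the terms cancel.  The other side holds none or
two of them.  For $s$ on this side, one of the four arguments is alone,
and its position does not depend on $s$.  Shift it to the last position
and apply~(\ref{eqn_Key}).  As $s$ runs over the side, its label takes
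each value twice, and therefore
\[
\sum_s S(p,q,r,s)
=2d\cdot\bigl(\text{the sum of a line of $T_B$ or $T_{B^T}$}\bigr).
\]
Every line of either array occurs, since any of the four arguments
in~(\ref{eqn_Key}) can be shifted into the position of summation.  So
$V$ is a spin model with loop variable $2d$ if and only if all these
lines sum to $1$.  Corollary~\ref{cor_Lines} completes the proof.\qed

\medbreak
Nothing is lost by assuming that $A$ and $B$ are type II, because each
of the two conditions in the theorem implies it.  For $V$ this is
Lemma~\ref{lem_TypeII}.  (A spin model has no zero entry, so $A$ is
Schur invertible.)  For Jones pairs it is the following known fact,
whose proof we include for completeness.

\begin{lemma}[\cite{CGM}, Section~7]
If $(A,B)$ is an invertible Jones pair, then $A$ and $B$ are type II.
\end{lemma}
{\sl Proof.}
We have
\begin{equation}
\label{eqn_Conj}
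D_l^{-1}AD_l=AD_lA^{-1}.
\end{equation}
Hence each column of $B$ sums to $t:=\operatorname{tr}A$.  Using $B^T$,
so does each row, and thus $\sum_l D_l=tI$.  Summing~(\ref{eqn_Conj})
over $l$ gives $A_{i,k}\sum_l B_{k,l}/B_{i,l}=t\delta_{i,k}$.  So $B$ is
type II and $A_{i,i}=t/n$.  The diagonal entries of~(\ref{eqn_Conj}) now
give
\[
\bigl(A\schur (A^{-1})^T\bigr)B=(t/n)J=n^{-1}JB.
\]
Cancelling $B$, we find that $A$ is type II.\qed

\section{A Subscheme of the Nomura Algebra}
\label{section_B}

For a type-II matrix $W$ of order $m$, put
$Y^W_{i,j}=We_i\schur\Sinv{W}e_j$.  The \textsl{Nomura algebra}
$\Nom{W}$ consists of the matrices $M$ that have each $Y^W_{i,j}$ as an
eigenvector, and $\Theta_W(M)_{i,j}$ denotes the corresponding
eigenvalue.  We use the following results of Jaeger, Matsumoto and
Nomura \cite{JMN}.  First, $\Nom{W}$ is a \textsl{Bose-Mesner algebra}:
a commutative matrix algebra that contains $I$ and $J$ and is closed
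under the transpose and the Schur product.  Second, $\Theta_W$ is a
linear bijection from $\Nom{W}$ to $\Nom{W^T}$, with
$\Theta_{W^T}(\Theta_W(M))=mM^T$ and
\[
\Theta_W(MN)=\Theta_W(M)\schur\Theta_W(N),\qquad
\Theta_W(M\schur N)=m^{-1}\Theta_W(M)\Theta_W(N).
\]

In this section $(A,B)$ is an invertible Jones pair, $A$ is symmetric,
and $C=\Sinv{B}$.  The next lemma is known; see \cite{Bannai} and
Section~10 of \cite{CGM}.

\begin{lemma}
\label{lem_Nom}
We have $\Nom{A}=\Nom{C}=\Nom{C^T}$.  If $M_1,M_2\in\Nom{A}$, then
$\Theta_A(M_1)=\Theta_{C^T}(M_2)$ if and only if $M_2=C^{-1}M_1C$.
Moreover $C^{-1}\Nom{A}C=\Nom{A}$, and these statements also hold with
$C$ and $C^T$ exchanged.
\end{lemma}
{\sl Proof.}
The lines of $T_B$ in the fourth direction sum to $1$, which says that
\[
C\,Y^{C^T}_{k,j}=(A_{j,k})^{-1}\,Y^A_{k,j}.
\]
So $M\mapsto C^{-1}MC$ maps $\Nom{A}$ onto $\Nom{C^T}$, and
$\Theta_{C^T}(C^{-1}MC)=\Theta_A(M)$.  Comparing the images of
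$\Theta_{C^T}$ and $\Theta_A$ gives $\Nom{C}=\Nom{A^T}=\Nom{A}$.  The
same argument applies to $B^T$, and the rest follows because
$\Theta_{C^T}$ and $\Theta_C$ are injective.\qed

\medbreak
Let $\BM$ be the set of matrices $M$ in $\Nom{V}$ such that
$M_{\bar p,q}=M_{p,q}$ whenever $p$ and $q$ are on opposite sides.
Write $J_2$ for the all-ones matrix of order two, and put
\[
[M_1,M_2]:=
\begin{pmatrix} J_2\otimes M_1 & 0\\ 0 & J_2\otimes M_2\end{pmatrix},
\qquad
\cA:=\{[M,C^{-1}MC] : M\in\Nom{A}\}.
\]

\begin{theorem}[cf.\ \cite{CG}, Sections~6 and~7]
\label{thm_B}
The space $\BM$ is a Bose-Mesner algebra that contains $V$ and is
formally self-dual, in that $\Theta_V(\BM)=\BM$.  Further,
\[
\BM=\cA\oplus(V\schur\cA)\oplus\Sinv{V}\!\cA,
\]
and $\dim\BM=3\dim\Nom{A}$.
\end{theorem}
{\sl Proof.}
By Theorem~\ref{thm_Main} and Equation~(\ref{eqn_ST}), we have
$V\in\Nom{V}$ and $\Theta_V(V)=2d\Sinv{V}$.  Let $P$ be the permutation
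matrix that exchanges twins, and let $Z_{p,q}$ be $1$ if $p$ and $q$ are
on the same side and $-1$ otherwise.  By~(\ref{eqn_Twin}), we have
$P\in\Nom{V}$ and $\Theta_V(P)=Z$, whence $\Theta_V(Z)=4nP$.  So the
commuting involutions $M\mapsto PM$ and $M\mapsto Z\schur M$ act on
$\Nom{V}$ and are interchanged by $\Theta_V$.  Therefore $\Nom{V}$ is
the direct sum of the four spaces
\[
\Ns{\alpha\beta}:=\{M\in\Nom{V}: PM=\alpha M,\ Z\schur M=\beta M\},
\qquad \alpha,\beta=\pm1,
\]
and $\Theta_V(\Ns{\alpha\beta})=\Ns{\beta\alpha}$.

Now $\BM=\Ns{++}\oplus\Ns{-+}\oplus\Ns{+-}$, and so
$\Theta_V(\BM)=\BM$.  By its definition, $\BM$ contains $I$, $J$ and $V$
and is closed under the Schur product.  The identities for $\Theta_V$
then show that it is closed under matrix multiplication and the
transpose.  By~(\ref{eqn_Twin}), Schur multiplication by $V$ is a
bijection from $\Ns{++}$ to $\Ns{-+}$, its inverse being Schur
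multiplication by $\Sinv{V}$.  Applying $\Theta_V$ gives
$\Ns{+-}=\Sinv{V}\Ns{++}$.  It remains to show that $\Ns{++}=\cA$.

The members of $\Ns{++}$ commute with $P$, so they are the matrices in
$\Nom{V}$ of the form $[M_1,M_2]$.  Any matrix of this form annihilates
$Y^V_{p,q}$ when $p$ and $q$ are on opposite sides.  If $p$ and $q$ are
both on the left or both on the right, with labels $i$ and $j$, then the
blocks of $Y^V_{p,q}$ are respectively
\[
\bigl(\eps Y^A_{i,j},\,\eps Y^A_{i,j},\,
Y^{C^T}_{i,j},\,Y^{C^T}_{i,j}\bigr)
\quad\text{or}\quad
\bigl(Y^{C}_{i,j},\,Y^{C}_{i,j},\,
\eps Y^A_{i,j},\,\eps Y^A_{i,j}\bigr),
\]
where $\eps=\eps_p\eps_q$.  By Lemma~\ref{lem_Nom}, it follows that
$[M_1,M_2]\in\Nom{V}$ if and only if
\[
M_1\in\Nom{A},\qquad M_2=C^{-1}M_1C,\qquad M_2C^T=C^TM_1.
\]
Since $(V+PV)^2=8[CC^T,C^TC]$ lies in $\Nom{V}$, we have
$CC^T\in\Nom{A}$.  Hence $CC^T$ commutes with each member of $\Nom{A}$,
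and the third condition follows from the first two.\qed

\medbreak
The algebra constructed in \cite{CG} satisfies the conditions that
define $\BM$ and has the same dimension, so the two coincide.

\section{Comments}
\label{section_Comments}

The loop variable must be specified in Theorem~\ref{thm_Main}, since
replacing $(A,d)$ by $(-A,-d)$ does not change $V$.  Thus $V$ is a spin
model with loop variable $-2d$ exactly when $(-A,B)$ is an invertible
Jones pair.  The value $2d$ is the one used in the proof in \cite{CG}.

The identities in Corollary~\ref{cor_Lines} are not new.  Bannai and
Bannai \cite{BB} list sixteen forms of the star-triangle relations for a
four-weight spin model and establish the equivalences among them.  A
block-by-block check of $V$ meets several of these forms, and has to
derive or quote each one and match it to its blocks.  Here the forms are
the directions in an array, Lemma~\ref{lem_Lines} supplies them all at
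once, and the cyclic symmetry of $S$ does the matching.  This
organization is what we offer as new.  The cancellation between twins is
built into the construction of Nomura and Yamada, and we claim no credit
for it.  (We know \cite{Nomura} and \cite{Yamada} from their summaries
and from \cite{CG}, and have not compared their computations with ours
line by line.)

Type-II arrays are the analogue of Shlichta's proper higher-dimensional
Hadamard matrices.  Our reason that $T_B$ is type II, namely that each
pair of indices shares one factor, is the idea behind Yang's product
construction of such matrices; see \cite{KPT} for both.

Finally, the space $\Ns{--}$ is a complement to $\BM$ in $\Nom{V}$.  A
generic member $R$ of $\Ns{--}$ is non-zero in every position where some
member is non-zero, so $M\mapsto R\schur M$ is an injection from
$\Ns{--}$ to $\Ns{+-}$.  Consequently
\[
3\dim\Nom{A}\le\dim\Nom{V}\le4\dim\Nom{A},
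\]
which may be compared with the upper bound $3\dim\Nom{A}+n$ in
\cite{CG}.  We do not determine the exact dimension.

\end{document}
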